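\documentclass[aps,pra,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Eliminating Boom and Bust in the Quantum Keynesian Beauty Contest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Players of the $p$-Beauty Contest ($p$-BC) try to bid $p$ times the average bid, and rational play ends in a bust for $p<1$ or a boom for $p>1$. A recent continuous-variable quantization by Lau \textit{et al.} slows this process by replacing $p$ with $p_Q=1+e^{-2\gamma}(p-1)$, but keeps the classical Nash equilibria at every finite squeezing $\gamma$. We show that one additional phase rotation, controlled by two qubits, gives $p_Q=1$ exactly for any number of players $N$. No squeezing is needed when $p<N$. The average bid is preserved, and under single-value measurements every common bid is a strict Nash equilibrium, which no fixed Gaussian circuit preserving the average can achieve. By the uncertainty principle, these profiles remain equilibria when players may apply arbitrary local quantum operations. We also obtain strict equilibria under expected-value measurements for $N\ge3$, and prove that our squeezing threshold is optimal among mixtures of Gaussian circuits. Finally, a reference price, or an arbitrarily weak preference for one's own valuation, makes the equilibrium unique and interior. In the latter case the equilibrium price is exactly the average valuation.
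\end{abstract}
\maketitle

\section{Introduction}

Keynes compared the stock market to a newspaper competition in which readers win by picking the faces that other readers pick \cite{Keynes}. A reader's own taste is of little use in such a contest. In the same way, an investor who anticipates other investors may bid a price unrelated to anyone's valuation of the asset.

The $p$-Beauty Contest ($p$-BC) makes this picture quantitative by rewarding bids close to $p$ times the average \cite{Nagel,Ho}. For $p<1$ each player wants to undercut the crowd and expects the crowd to do likewise, so bids unravel to the minimum, a \textit{bust}. For $p>1$ the same reasoning produces a \textit{boom}.

Quantum game theory asks how such outcomes change when strategies pass through a quantum circuit \cite{Meyer,Eisert,LDM}. Two quantizations of the $p$-BC are closest to this work. Hymas \textit{et al.} \cite{Hymas} used qubits to remove the bust for two players at $p=2/3$. Their game has no pure equilibrium, and mixed equilibria were computed for discretized bids. Their construction relies on a restricted strategy set, a known weakness of quantum games \cite{Benjamin}, and they left unrestricted strategies open. Lau \textit{et al.} \cite{Lau} extended the continuous-variable scheme of Li, Du and Massar \cite{LDM} to the $N$-player $p$-BC. They found that squeezing $\gamma$ preserves the average bid and changes $p$ to $p_Q=1+e^{-2\gamma}(p-1)$. The neutral game $p_Q=1$ is reached only at infinite squeezing.

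Classically, one can move the equilibrium by changing the rules, for example by adding a constant to the target \cite{Guth} or by allowing only integer bids \cite{Lopez}. We keep the payoff and the bid range, and draw on three other ideas. Brainard showed that an uncertain multiplier makes a decision maker cautious \cite{Brainard}. S.-B. Li showed that strategy-dependent measurement noise shifts the equilibrium of an optical Cournot duopoly \cite{Li}. Groves and Ledyard designed transfers that penalize distance from the others' mean and sum to zero \cite{Groves}.

Here, we add a qubit-controlled phase rotation to the circuit of Ref.~\cite{Lau}. The rotation makes the gain applied to each player's deviation from the average a random variable. The mean of this gain can be tuned to cancel the incentive to speculate, and its variance then penalizes any departure from the crowd. We study both settings of Ref.~\cite{Lau}, in which payoffs are computed from expected values (EV) or from single values (SV) of the measurements.

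Section~\ref{sec:gauss} reviews the classical and Gaussian games and their common obstruction. Section~\ref{sec:circuit} introduces the new circuit and treats the EV game. Section~\ref{sec:sv} solves the SV game, and Section~\ref{sec:unique} constructs unique interior equilibria. Longer derivations are in the appendices.

\subsection{Contributions}

We establish four results.

\begin{enumerate}
\item \textbf{Exact neutrality at finite or zero squeezing}

Whenever $|p-1|<(N-1)e^{2\gamma}$, the SV game has $p_Q=1$. Its Nash equilibria are exactly the common bids, and all are strict. The same holds for convex losses other than the square and, with a quadratic readout, for the EV game with $N\ge3$.

\item \textbf{Pure equilibria under unrestricted quantum strategies}

Every common bid remains an SV equilibrium against all local quantum channels. At zero squeezing, the equilibria are exactly the profiles of identical coherent states. With the same strategies and $p<1$, the circuit of Ref.~\cite{Lau} has no SV equilibrium.

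\item \textbf{Matching limits on Gaussian circuits}

No fixed Gaussian circuit that preserves the average has a strict interior equilibrium. Among mixtures of Gaussian circuits, our threshold is optimal.

\item \textbf{A unique interior equilibrium with genuine pricing}

A feed-forward step makes any chosen price the only outcome of iterative elimination. If instead players put a small weight on their own valuations, the unique equilibrium price is the average valuation, which the referee need not know.
\end{enumerate}

\section{Classical and Gaussian \texorpdfstring{$p$}{p}-Beauty Contest}
\label{sec:gauss}

There are $N\ge2$ players with bids $x_i\in[a,b]$, where $0\le a<b$, and we take $p>0$, $p\neq1$. A referee turns the bids into processed bids $q_i$, and player $i$ receives
\begin{align}
\$_i=-d_i^2,\qquad d_i=q_i-p\bar q .
\label{eqn:payoff}
\end{align}
A bar denotes the average over players. The classical game has $q_i=x_i$. The EV payoff is $-(\E[d_i])^2$, while an SV player maximizes $-\E[d_i^2]$. We call $\bar x$ the \textit{price} and a profile $(x,\dots,x)$ a \textit{consensus}. A profile is \textit{interior} if all bids lie in $(a,b)$. An equilibrium is \textit{strict} if every unilateral deviation lowers the deviator's payoff.

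Throughout, we write
\begin{gather}
\epsilon=1-p,\qquad h=\frac{N-1}{N},\qquad \lambda=e^{2\gamma}\ge1,\nonumber\\
m_i=\frac{1}{N-1}\sum_{j\ne i}x_j,\qquad t_i=x_i-m_i .
\end{gather}
Thus $t_i$ is the deviation of player $i$ from the others' mean, and
\begin{align}
\bar x=m_i+t_i/N,\qquad x_i-\bar x=h\,t_i .
\label{eqn:coords}
\end{align}

\subsection{Iterative Elimination}

In Ref.~\cite{Lau}, each player holds one mode with $[\hat X_i,\hat P_i]=i$ and bids by applying $\hat D_i(x_i)=e^{-ix_i\hat P_i}$. The referee measures the positions of $\hat J^\dagger\prod_i\hat D_i\hat J|0\rangle^{\otimes N}$, where
\begin{align}
\hat J=\exp\Bigl[-\gamma\sum_{j,k}\Pi_{jk}\bigl(\hat a_j^\dagger\hat a_k^\dagger-\hat a_j\hat a_k\bigr)\Bigr]
\end{align}
and $\Pi_{jk}=\delta_{jk}-1/N$. The outcomes are
\begin{align}
q_i=\bar x+\lambda(x_i-\bar x)+\xi_i ,
\label{eqn:lau}
\end{align}
with independent centered Gaussians $\xi_i$ of variance $1/2$. Equation~\eqref{eqn:coords} then gives
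\begin{align}
\E[d_i]=\epsilon m_i+\alpha t_i,\qquad \alpha=h\lambda+\epsilon/N .
\label{eqn:alpha}
\end{align}
For $p<N$ we have $\alpha>0$, and the best response is $(1-\epsilon/\alpha)m_i$, clipped to $[a,b]$. Each round of elimination therefore lowers the highest surviving bid for $p<1$, and raises a positive lowest bid for $p>1$. Squeezing only reduces the step. For example, $15$~dB of variance reduction \cite{Vahlbruch} means $\lambda^2=10^{1.5}$, which takes $p=2/3$ to $p_Q\approx0.94$.

\subsection{Nash Equilibria}
\label{sec:nogo}

For $p<1$, the highest bidder in this game can be best responding only at $a$. For $1<p<N$, the lowest bidder can be best responding only at $b$, or if all bids are zero. The equilibria are thus the classical ones for every $\gamma$.

The reward for speculation does not shrink either. By Equation~\eqref{eqn:alpha}, a player who leaves a consensus $x$ for an unclipped best response gains $\epsilon^2x^2$, whatever the squeezing. For $p=2/3$ and $x=50$ this gain is about $278$.

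The obstruction applies to every fixed Gaussian circuit. With bids encoded as displacements, Gaussian channels and measurements followed by affine processing give $\E[\mathbf q]$ affine in $\mathbf x$, with a covariance independent of $\mathbf x$. In both settings the payoff is then $-(\E[d_i])^2$ up to a constant. As $\E[d_i]$ is affine in $x_i$, it must vanish at a strict interior maximum. If the circuit preserves the price, $\E[\bar q]=\bar x$, then summing over players gives $\epsilon\bar x=0$, which is impossible for interior bids. Hence \textit{no fixed price-preserving Gaussian circuit has a strict interior Nash equilibrium}.

\section{Phase-controlled Quantization}
\label{sec:circuit}

We leave the Gaussian class by giving the referee two qubits. Their basis states are labeled $s,s'=\pm1$, and each is prepared in
\begin{align}
|\chi\rangle=\sqrt{\tfrac{1+\nu}{2}}\,|{+1}\rangle+\sqrt{\tfrac{1-\nu}{2}}\,|{-1}\rangle,\qquad |\nu|\le1 .
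\end{align}
Let $\hat n_\perp=\sum_{j,k}\Pi_{jk}\hat a_j^\dagger\hat a_k$ count the photons in the $N-1$ relative modes, which are the modes squeezed by $\hat J$. The qubits control a rotation of these modes by a multiple of $\pi/2$:
\begin{gather}
\hat W=\sum_{s,s'}e^{-i\phi_{ss'}\hat n_\perp}\otimes|s,s'\rangle\langle s,s'|,\nonumber\\
\cos\phi_{ss'}=\frac{s+s'}{2},\qquad \sin\phi_{ss'}=\frac{s-s'}{2}.
\label{eqn:W}
\end{gather}
Each branch of $\hat W$ is a passive interferometer. The referee measures the positions $\hat X_i$ in the state
\begin{align}
|\psi_f\rangle=\hat W\hat J^\dagger\prod_i\hat D_i(x_i)\,\hat J\,|0\rangle^{\otimes N}|\chi\rangle|\chi\rangle .
\label{eqn:psif}
\end{align}
The payoff is still Equation~\eqref{eqn:payoff}, and $\nu=1$ recovers the circuit of Ref.~\cite{Lau}.

\subsection{Effect of the Phase Control}

Appendix~\ref{app:circuit} shows that the outcomes are
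\begin{align}
q_i=\bar x+\Lambda(x_i-\bar x)+\xi_i,\qquad \Lambda=\lambda\cos\phi .
\label{eqn:q}
\end{align}
The noise $\boldsymbol\xi$ is as in Equation~\eqref{eqn:lau}. The gain $\Lambda$ is independent of it, and equals $\lambda$, $0$ or $-\lambda$ with probabilities $(1+\nu)^2/4$, $(1-\nu^2)/2$ and $(1-\nu)^2/4$. Therefore
\begin{align}
\E[\Lambda]=\lambda\nu,\qquad \E[\Lambda^2]=\lambda^2(1+\nu^2)/2 .
\end{align}
The control adds no noise to the price, since $\bar q=\bar x+\bar\xi$ in every shot. It has no effect at all on a consensus. For displacement strategies, a classical mediator with a source of randomness can reproduce Equation~\eqref{eqn:q}, so we claim no computational advantage.

By Equation~\eqref{eqn:coords}, the bid error is
\begin{align}
d_i=\epsilon m_i+A\,t_i+\zeta_i,\qquad A=h\Lambda+\epsilon/N ,
\label{eqn:d}
\end{align}
where $\zeta_i=\xi_i-p\bar\xi$ has variance $V_0=(N-2p+p^2)/(2N)$. A player speculates by choosing $t_i$ to offset $\epsilon m_i$. This is useless on average when $\E[A]=0$, that is, at
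\begin{align}
\nu_*=\frac{p-1}{(N-1)\lambda}.
\label{eqn:nustar}
\end{align}
From now on we assume $|\nu_*|<1$, or equivalently
\begin{align}
|p-1|<(N-1)e^{2\gamma}.
\label{eqn:threshold}
\end{align}
This holds at $\gamma=0$ for all $0<p<N$, and at finite $\gamma$ for any other $p$. Unless stated otherwise we set $\nu=\nu_*$, for which
\begin{align}
\E[A^2]=\kappa\equiv\frac{(N-1)^2\lambda^2-\epsilon^2}{2N^2}>0 .
\label{eqn:kappa}
\end{align}

\subsection{Expected-Value Quantum \texorpdfstring{$p$}{p}-Beauty Contest}
\label{sec:ev}

The EV payoff is now $-\epsilon^2m_i^2$. No bid is dominated and every consensus is an equilibrium, but only because players are indifferent to their own bids. To restore a strict incentive, the referee reports
\begin{align}
\tilde q_i=q_i+\frac{\epsilon}{b\,\E[\Lambda^2]}\Bigl[(q_i-\bar q)^2-\frac1N\sum_j(q_j-\bar q)^2\Bigr].
\label{eqn:readout}
\end{align}
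The correction has the Groves-Ledyard form \cite{Groves} and sums to zero, so the price is unchanged. Appendix~\ref{app:ev} shows that the EV payoff becomes
\begin{align}
\langle\$_i^Q\rangle=-\epsilon^2\Bigl[G_i+\frac{h(N-2)}{Nb}\,t_i^2\Bigr]^2 ,
\label{eqn:evpayoff}
\end{align}
where $G_i\ge0$ does not depend on $x_i$, and $G_i=x$ at a consensus $x$.

Hence \textit{for $N\ge3$ the unique EV best response is $x_i=m_i$}, as in the classical game with $p=1$. The equilibria are the consensus profiles, and all are strict. The restriction on $N$ is necessary. The same appendix shows that for $N=2$, no continuous EV scheme preserving price and consensus can make every consensus strict.

\section{Single-Value Quantum \texorpdfstring{$p$}{p}-Beauty Contest}
\label{sec:sv}

In the SV game the fluctuation of the gain provides the strict incentive. The plain position readout then suffices for every $N\ge2$.

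\subsection{Expected Payoff \& Optimal Strategy}

Squaring Equation~\eqref{eqn:d} and averaging gives, for any $\nu$,
\begin{align}
-\E[\$_i^Q]=\E[A^2]t_i^2+2\epsilon\,\E[A]m_it_i+\epsilon^2m_i^2+V_0 .
\label{eqn:svgeneral}
\end{align}
The unclipped best response is $t_i=-\epsilon m_i\E[A]/\E[A^2]$. By Equation~\eqref{eqn:coords}, this is the condition $x_i=p_Q\bar x$ with
\begin{align}
p_Q=1-\epsilon\,\frac{(N-1)\lambda\nu+\epsilon}{(N-1)\lambda^2(1+\nu^2)/2+\epsilon\lambda\nu}.
\label{eqn:pQ}
\end{align}
The denominator is positive by Equation~\eqref{eqn:threshold}. At $\nu=1$ we recover $p_Q=1-\epsilon/\lambda$ from Ref.~\cite{Lau}. At $\nu=\nu_*$ we obtain our main result:
\begin{align}
\boxed{\begin{gathered}
p_Q=1,\\
\E[\$_i^Q]=-\kappa\,(x_i-m_i)^2-\epsilon^2m_i^2-V_0 .
\end{gathered}}
\label{eqn:main}
\end{align}

The last two terms are outside the control of player $i$. Against independent mixed strategies, the unique best response is therefore the pure bid $\E[m_i]$. Since $x_i=m_i$ for all $i$ only at a consensus, \textit{the Nash equilibria are exactly the profiles $(x,\dots,x)$ with $x\in[a,b]$, and all are strict}. Their payoff, $-\epsilon^2x^2-V_0$, is the same as that of the corresponding consensus in Ref.~\cite{Lau}.

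Every bid is the best response to a consensus at that bid, so iterative elimination removes nothing. Moreover, a round of simultaneous best responses preserves $\bar x$ and multiplies each $x_i-\bar x$ by $-1/(N-1)$. The price is the same at every depth of reasoning.

For example, take $N=2$, $p=2/3$ and $\gamma=0$, so that $\nu_*=-1/3$. The two bids are kept, averaged or swapped with probabilities $1/9$, $4/9$ and $4/9$, and
\begin{align}
\E[\$_1^Q]=-\tfrac19(x_1-x_2)^2-\tfrac19x_2^2-\tfrac{5}{18}.
\end{align}

If the referee does not know $p$, or each player has a different $p_i$, the choice $\nu=0$ requires no tuning. It gives each player
\begin{align}
1-p_Q=\frac{2(1-p)^2}{N-1}\,e^{-4\gamma},
\end{align}
compared with $(1-p)e^{-2\gamma}$ in Ref.~\cite{Lau}. By Equation~\eqref{eqn:svgeneral}, the gain from leaving a consensus $x$ is then at most $2\epsilon^4x^2/[(N-1)\lambda]^2$, which vanishes for large $N$ or large $\gamma$.

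\subsection{General Losses}

The same circuit works when a player minimizes $\E[\ell(d_i)]$ for any convex, non-affine $\ell$ of at most exponential growth, such as the absolute error. Define $\tilde\ell(y)=\E[\ell(y+\zeta_i)]$. Its second derivative is the convolution of the nonzero positive measure $\ell''$ with a Gaussian, so $\tilde\ell$ is strictly convex. As $A$ has mean zero and is not constant, Jensen's inequality gives
\begin{align}
\E[\ell(d_i)]=\E\bigl[\tilde\ell(\epsilon m_i+At_i)\bigr]\ge\tilde\ell(\epsilon m_i),
\end{align}
with equality only at $t_i=0$. Any deviation produces a mean-preserving spread \cite{Rothschild} of the player's own error. The pure equilibria are again the consensus profiles, all strict, even if the players have different losses unknown to the referee.

\subsection{Unrestricted Quantum Strategies}
\label{sec:unrestricted}

Now let each player replace $\hat D_i$ with any quantum channel on their own mode. We require only that the returned mode has finite mean energy and mean position in $[a,b]$. This set includes mixed strategies.

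The circuit of Ref.~\cite{Lau} does not survive this extension. \textit{For $\nu=1$, $p<1$ and any $\gamma\ge0$, the unrestricted SV game has no Nash equilibrium}, because some player always gains from a local squeezer (Appendix~\ref{app:unrestricted}).

At $\nu=\nu_*$, the branches $\phi=\pm\pi/2$ rotate momentum into the measured position, so squeezing has a cost. Let $\hat X_{-i}$ and $\hat P_{-i}$ be the average quadratures of the other players, and set
\begin{align}
\hat T_i=\hat X_i-\hat X_{-i},\qquad \hat U_i=\hat P_i-\hat P_{-i}.
\end{align}
For every state returned by the players, Appendix~\ref{app:circuit} gives
\begin{align}
\E[\$_i^Q]=-\kappa\bigl\langle\hat T_i^2+\lambda^{-4}\hat U_i^2\bigr\rangle-\epsilon^2\bigl\langle\hat X_{-i}^2\bigr\rangle .
\label{eqn:operator}
\end{align}
No channel of player $i$ can change the last term. The first term is an oscillator energy, a form postulated as a measure of risk in quantum market games \cite{Piotrowski}. Here it follows from the payoff. Since $[\hat T_i,\hat U_i]=i/h$, the uncertainty principle gives
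\begin{align}
\bigl\langle\hat T_i^2+\lambda^{-4}\hat U_i^2\bigr\rangle\ge\frac{2\,\Delta T_i\,\Delta U_i}{\lambda^2}\ge\frac{1}{h\lambda^2}.
\label{eqn:heisenberg}
\end{align}
When all players use displacements,
\begin{align}
\langle\hat T_i^2\rangle=t_i^2+\frac{1}{2h\lambda^2},\qquad \langle\hat U_i^2\rangle=\frac{\lambda^2}{2h}.
\label{eqn:TU}
\end{align}
The bid $x_i=m_i$ saturates Equation~\eqref{eqn:heisenberg} and is therefore optimal among all channels. Hence \textit{every consensus is a pure Nash equilibrium of the unrestricted game}.

At $\gamma=0$ we can find all equilibria. The players then return a product of arbitrary single-mode states. Up to terms outside the control of player $i$, the loss is $\kappa$ times
\begin{align}
\langle\hat T_i\rangle^2+\langle\hat U_i\rangle^2+\Var[\hat X_i]+\Var[\hat P_i].
\end{align}
The two variances sum to at least $1$, with equality only for coherent states. The unique best response is the coherent state whose amplitude is the average of the others' mean amplitudes. Thus \textit{at zero squeezing the equilibria are exactly the profiles of identical coherent states}. Their common momentum does not affect the outcomes, so players with no restrictions choose to behave as if they could only displace.

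\subsection{Optimality of the Circuit}
\label{sec:optimal}

Consider any referee who draws a Gaussian circuit at random, so that $\mathbf q=M\mathbf x+\boldsymbol\xi$. Here $(M,\boldsymbol\xi)$ has a bid-independent distribution, and $\boldsymbol\xi$ has finite variance and zero mean given $M$. Suppose that every branch preserves consensus and price, $M\one=M^T\one=\one$, and amplifies deviations by at most $\lambda$, so that $\|M\Pi\|\le\lambda$.

Appendix~\ref{app:optimal} shows that if some interior consensus is an equilibrium, then
\begin{align}
\E[M_{ii}]=p/N ,
\label{eqn:weight}
\end{align}
and a deviation $t$ from it costs $\kappa't^2$, where
\begin{align}
\kappa'=\Var[M_{ii}]\le\frac{(N-1)^2\lambda^2-\epsilon^2}{N^2}=2\kappa .
\label{eqn:bound}
\end{align}
A strict equilibrium needs $\kappa'>0$, so \textit{the threshold in Equation~\eqref{eqn:threshold} is necessary as well as sufficient} in this class. Equation~\eqref{eqn:weight} also shows that the small average weight of a player's own bid in our circuit cannot be avoided.

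A single control qubit, corresponding to $s'=s$, attains $\kappa'=2\kappa$. The factor of two is the cost of allowing unrestricted strategies. For random passive interferometers at $\gamma=0$, the appendix proves that stability against local squeezing forces $\kappa'\le\kappa$. Our two-qubit circuit attains this bound.

\section{Unique Interior Equilibrium}
\label{sec:unique}

In the neutral SV game, boom and bust remain as two equilibria among a continuum. We now remove them in two ways. In both, the payoff is a strictly concave quadratic in $x_i$ with best response
\begin{align}
x_{i,\rm best}=(1-\rho)m_i+\rho v_i,\qquad 0<\rho\le1,
\label{eqn:br}
\end{align}
for some $v_i\in(a,b)$. This rule is familiar from opinion dynamics \cite{Friedkin}. Appendix~\ref{app:unique} shows that only one profile survives iterative elimination:
\begin{align}
x_i^*=\bar v+\frac{\rho(N-1)}{N-\rho}(v_i-\bar v).
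\label{eqn:xstar}
\end{align}
It is interior and is the unique Nash equilibrium, pure or mixed. The appendix also treats unrestricted strategies at $\gamma=0$. There the equilibrium state is unique up to a common momentum, and its mean positions are again $x_i^*$.

\subsection{Reference Price}

Keep the payoff of Equation~\eqref{eqn:payoff} and fix any $v\in(a,b)$. After the measurement, the referee draws a uniform player $k$ and a fair sign, and applies
\begin{align}
q_i\to q_i+\tau z_i(\bar q-v),\qquad z_i=\pm\frac{N\,\Pi_{ik}}{\sqrt{N-1}}.
\end{align}
Since $\sum_iz_i=0$, the price is still preserved in every shot. Since $\E[z_i]=0$ and $\E[z_i^2]=1$, the expected loss grows by $\tau^2[(\bar x-v)^2+1/(2N)]$. Player $i$ therefore minimizes
\begin{align}
\kappa t_i^2+\tau^2(m_i+t_i/N-v)^2 .
\end{align}
This gives Equation~\eqref{eqn:br} with $v_i=v$ and
\begin{align}
\rho=\frac{N\tau^2}{N^2\kappa+\tau^2},\qquad 0<\tau^2\le\frac{N^2\kappa}{N-1}.
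\end{align}
Hence \textit{the consensus at $v$ is the unique equilibrium}. At the largest $\tau$ in this range, bidding $v$ is strictly dominant. Compared with Ref.~\cite{Hymas}, the bust is replaced by a unique pure equilibrium, for every $N$ and $p$.

\subsection{Private Valuations}

A reference price has to be chosen by the referee. Suppose instead that player $i$ has a valuation $v_i\in(a,b)$ and, in the spirit of Morris and Shin \cite{Morris}, gives it a weight $0<\eta\le1$:
\begin{align}
\$_i=-(q_i-p\bar q)^2-\eta\,(q_i-v_i)^2 .
\end{align}
Write $w=p/N$. In the circuit of Ref.~\cite{Lau}, the first-order condition is $\alpha\,\E[d_i]+\eta(\alpha+w)(\E[q_i]-v_i)=0$. Averaging over players, any interior equilibrium for $p<1$ has
\begin{align}
\bar x=\eta\,\bar v\Bigl[\eta+\epsilon\Bigl(1-\frac{p}{(N-1)\lambda+1}\Bigr)\Bigr]^{-1}.
\end{align}
This price is below $\bar v$, and squeezing lowers it further. For $N=10$, $p=2/3$ and $\eta=0.1$, it falls from $0.243\,\bar v$ at $\gamma=0$ to $0.231\,\bar v$ as $\gamma\to\infty$.

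In our circuit $q_i=m_i+(A+w)t_i+\xi_i$, so player $i$ minimizes
\begin{align}
(1+\eta)\kappa t_i^2+\eta\,(m_i+wt_i-v_i)^2 .
\end{align}
This gives Equation~\eqref{eqn:br} with
\begin{align}
\rho=\frac{\eta w}{(1+\eta)\kappa+\eta w^2},
\label{eqn:rho}
\end{align}
which lies in $(0,1]$ by Appendix~\ref{app:unique}. Equation~\eqref{eqn:xstar} then yields
\begin{align}
\bar x^*=\bar v .
\end{align}
Thus \textit{the unique equilibrium price equals the average valuation, however small $\eta$ is}. The circuit depends on neither $\eta$ nor the $v_i$. Players can also reach this price without knowing each other's valuations, since each round of best responses to the previous bids multiplies $\bar x-\bar v$ by $1-\rho$.

\section{Conclusion}

A phase rotation controlled by two qubits turns the continuous-variable $p$-BC into an exactly neutral game, which the Gaussian circuit approaches only at infinite squeezing. The rotation preserves the price and leaves every consensus undisturbed. The resulting equilibria are strict in the bids and withstand arbitrary local quantum operations. Once the speculative drift is removed, even a weak preference for one's own valuation sets the price.

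Three limits should be noted. Exact neutrality requires the referee to know $p$. As in Ref.~\cite{Lau}, processed bids can fall outside $[a,b]$. Finally, our equilibria resist unilateral deviations only, and the players as a group still prefer a lower consensus. Stability against coalitions, and a classification of all unrestricted equilibria for $\gamma>0$, remain open.

\onecolumngrid
\appendix

\section{Circuit Derivation}
\label{app:circuit}

Choose a real orthonormal basis of modes whose first vector is $\one/\sqrt N$. Both $\hat J$ and $\hat R=e^{-i\phi\hat n_\perp}$ act trivially on this common mode. On each remaining mode $\hat c=(\hat X+i\hat P)/\sqrt2$, they act as $e^{-\gamma(\hat c^{\dagger2}-\hat c^2)}$ and $e^{-i\phi\hat c^\dagger\hat c}$, so that
\begin{align}
\hat J\hat X\hat J^\dagger=\lambda\hat X,\qquad
\hat J\hat P\hat J^\dagger=\lambda^{-1}\hat P,\qquad
\hat R^\dagger\hat X\hat R=\hat X\cos\phi+\hat P\sin\phi .
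\label{eqn:single}
\end{align}
The states $|s,s'\rangle$ are orthogonal. The position statistics are therefore a mixture over $\phi$, with $s$ and $s'$ independent and of mean $\nu$. Equation~\eqref{eqn:W} gives
\begin{align}
\E[\cos\phi]=\nu,\qquad \E[\sin\phi]=\E[\sin\phi\cos\phi]=0,\qquad
\Var[\cos\phi]=\E[\sin^2\phi]=\frac{1-\nu^2}{2}.
\label{eqn:moments}
\end{align}

For displacement strategies, Equation~\eqref{eqn:single} gives $\hat J^\dagger\prod_i\hat D_i(x_i)\hat J=\prod_i\hat D_i\bigl(\bar x+\lambda(x_i-\bar x)\bigr)$. The state entering $\hat W$ is thus coherent, and $\hat R$ multiplies its relative amplitudes by $e^{-i\phi}$. In each branch the output is a product of coherent states, with mean positions $\bar x+\lambda(x_i-\bar x)\cos\phi$ and position variances $1/2$. This proves Equation~\eqref{eqn:q}.

For general strategies, we refer the measured observable back to the state returned by the players. In branch $\phi$ it is
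\begin{align}
\hat q_i=\hat J\hat R^\dagger\hat X_i\hat R\hat J^\dagger
=\frac1N\sum_j\hat X_j+h\lambda\cos\phi\;\hat T_i+h\lambda^{-1}\sin\phi\;\hat U_i .
\end{align}
The average of the $\hat q_j$ is $N^{-1}\sum_j\hat X_j=\hat X_{-i}+\hat T_i/N$. With $B=h\lambda^{-1}\sin\phi$, we obtain
\begin{align}
\hat d_i=\epsilon\hat X_{-i}+A\hat T_i+B\hat U_i,\qquad
\hat q_i=\hat X_{-i}+(A+p/N)\hat T_i+B\hat U_i .
\label{eqn:dop}
\end{align}
At $\nu=\nu_*$, Equation~\eqref{eqn:moments} gives
\begin{align}
\E[A]=\E[B]=\E[AB]=0,\qquad \E[A^2]=\frac{h^2\lambda^2(1-\nu_*^2)}{2}=\kappa,\qquad \E[B^2]=\kappa\lambda^{-4}.
\end{align}
All cross terms in $\langle\hat d_i^2\rangle$ therefore average to zero, which proves Equation~\eqref{eqn:operator}.

Finally, the coefficient vector of $\hat T_i$ and $\hat U_i$ is orthogonal to $\one$ and has squared length $1+1/(N-1)=1/h$. Hence $\sqrt h\,\hat T_i$ and $\sqrt h\,\hat U_i$ are the quadratures of one relative mode. In $\hat J|0\rangle^{\otimes N}$ they have variances $\lambda^{-2}/2$ and $\lambda^2/2$. Displacements shift $\hat T_i$ by $t_i$ and leave $\hat U_i$ unchanged, which proves Equation~\eqref{eqn:TU}.

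\section{Expected-Value Payoff Derivation}
\label{app:ev}

Equation~\eqref{eqn:q} gives $\E[(q_i-\bar q)^2]=\E[\Lambda^2](x_i-\bar x)^2+h/2$. The constant cancels in Equation~\eqref{eqn:readout}, so the expected bid error is
\begin{align}
\E[\tilde d_i]=\epsilon m_i+\frac{\epsilon}{b}\Bigl[(x_i-\bar x)^2-\frac1N\sum_j(x_j-\bar x)^2\Bigr].
\end{align}
Let $\sigma_i^2=(N-1)^{-1}\sum_{j\ne i}(x_j-m_i)^2$. Then $\sum_j(x_j-\bar x)^2=(N-1)\sigma_i^2+ht_i^2$ and $(x_i-\bar x)^2=h^2t_i^2$, so
\begin{align}
\E[\tilde d_i]=\epsilon\Bigl[G_i+\frac{h(N-2)}{Nb}t_i^2\Bigr],\qquad G_i=m_i-\frac{h\sigma_i^2}{b}.
\end{align}
Since $0\le x_j\le b$, we have $\sigma_i^2\le(N-1)^{-1}\sum_{j\ne i}x_j^2\le bm_i$. Thus $G_i\ge m_i/N\ge0$, which proves Equation~\eqref{eqn:evpayoff}. For $N\ge3$ this payoff is strictly concave in $x_i$, so there are no further mixed equilibria.

Now let $N=2$, and let $\mathbf x\mapsto\E[\mathbf q]$ be any continuous map that preserves the price and fixes each consensus. Take an interior bid $x$ and a nearby bid $y\ne x$. At the profile $(y,x)$, both expected errors have the sign of $\epsilon$ by continuity, and they sum to $\epsilon(x+y)$. Hence
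\begin{align}
|\E[d_1]|+|\E[d_2]|=|\epsilon|(x+y).
\end{align}
This profile is a deviation of player $1$ from $(x,x)$ and of player $2$ from $(y,y)$. If both were strict equilibria, we would have $|\E[d_1]|>|\epsilon|x$ and $|\E[d_2]|>|\epsilon|y$, a contradiction.

\section{Unrestricted Strategies in the Gaussian Circuit}
\label{app:unrestricted}

For $\nu=1$, Equation~\eqref{eqn:dop} reads $\hat d_i=\alpha\hat X_i-\beta\hat X_{-i}$, with $\beta=\alpha-\epsilon=h(\lambda-\epsilon)$. For $0<p<1$ we have $\alpha>\beta>0$. Any player may follow their channel with a squeezer that scales $\hat X_i-\langle\hat X_i\rangle$ by $g>0$. This keeps the mean position fixed and the energy finite. At an equilibrium $\langle\hat d_i^2\rangle$ must be stationary at $g=1$, so
\begin{align}
\alpha\,\Var[\hat X_i]=\beta\,\Cov[\hat X_i,\hat X_{-i}]\quad\text{for every } i .
\end{align}
Summing over $i$ and using $2\,\Cov[\hat X_i,\hat X_j]\le\Var[\hat X_i]+\Var[\hat X_j]$ gives $\alpha\sum_i\Var[\hat X_i]\le\beta\sum_i\Var[\hat X_i]$. Every state has positive position variance, so this contradicts $\alpha>\beta$.

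\section{Optimality Derivation}
\label{app:optimal}

Let player $i$ deviate by $t$ from an interior consensus $x$. Then $d_i=\epsilon x+(M_{ii}-p/N)t+\xi_i-p\bar\xi$, and the expected loss changes by
\begin{align}
2\epsilon x\,t\,\E[M_{ii}-p/N]+t^2\,\E\bigl[(M_{ii}-p/N)^2\bigr].
\end{align}
Both signs of $t$ are available and $\epsilon x\ne0$. An equilibrium therefore requires Equation~\eqref{eqn:weight}, and the remaining cost is $t^2\Var[M_{ii}]$.

Since $M\one=M^T\one=\one$, we have $M=\one\one^T/N+\Pi M\Pi$. The $i$th unit vector satisfies $\|\Pi\mathbf e_i\|^2=h$, so $|M_{ii}-1/N|\le h\lambda$. As $\E[M_{ii}-1/N]=-\epsilon/N$, it follows that $\Var[M_{ii}]\le h^2\lambda^2-\epsilon^2/N^2$, which is Equation~\eqref{eqn:bound}. With one control qubit of mean $\nu_*$ we have $M_{ii}-1/N=\pm h\lambda$, and equality holds.

Next let $\gamma=0$, and let the referee apply a random passive interferometer $\hat a_j\to\sum_k\Omega_{jk}\hat a_k$, with $\Omega$ unitary and $\Omega\one=\one$. Then $\Omega^T\one=\one$ as well, and $M={\rm Re}\,\Omega$. The mode of player $i$ enters $\hat d_i$ through $({\rm Re}\,\Omega_{ii}-p/N)\hat X_i-({\rm Im}\,\Omega_{ii})\hat P_i$. The modes are independent, so squeezing a coherent state about its mean by $g$ changes the loss by
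\begin{align}
\tfrac12\kappa'(g^2-1)+\tfrac12\E\bigl[({\rm Im}\,\Omega_{ii})^2\bigr](g^{-2}-1).
\end{align}
Stationarity at $g=1$ requires $\E[({\rm Im}\,\Omega_{ii})^2]=\kappa'$. As above, $|\Omega_{ii}-1/N|\le h$. Hence
\begin{align}
h^2\ge\E\bigl[|\Omega_{ii}-1/N|^2\bigr]=2\kappa'+\epsilon^2/N^2,
\end{align}
which is $\kappa'\le\kappa$ at $\lambda=1$.

\section{Interior Equilibrium Derivation}
\label{app:unique}

Averaging the fixed-point equation $x_i=(1-\rho)m_i+\rho v_i$ over players gives $\bar x=\bar v$. Substituting $m_i=\bar x-(x_i-\bar x)/(N-1)$ then gives Equation~\eqref{eqn:xstar}. Each $x_i^*$ is a convex combination of $\bar v$ and $v_i$, and so is interior.

Let $S_i^k$ be the set of valid bids within $(1-\rho)^k(b-a)$ of $x_i^*$, with $S_i^0=[a,b]$. If every other player $j$ bids in $S_j^k$, the best response in Equation~\eqref{eqn:br} lies in $S_i^{k+1}$. The payoff falls strictly with distance from the best response. Any bid outside $S_i^{k+1}$ is therefore strictly dominated by the nearest point of $S_i^{k+1}$. These sets shrink to $x_i^*$, so only $\mathbf x^*$ survives, and it is the unique Nash equilibrium.

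For Equation~\eqref{eqn:rho}, the condition $\rho\le1$ reads $\eta w(1-w)\le(1+\eta)\kappa$. This is immediate for $p\ge N$. For $p<N$ it follows from $2\eta\le1+\eta$ and
\begin{align}
2\kappa\ge\frac{(N-1)^2-\epsilon^2}{N^2}=\frac{(N-p)(N+p-2)}{N^2}\ge\frac{(N-p)p}{N^2}=w(1-w).
\end{align}

Finally, take $\gamma=0$ with unrestricted strategies. By Equation~\eqref{eqn:dop}, the reference price and the valuations add to the loss in Equation~\eqref{eqn:operator} the respective terms
\begin{align}
\tau^2\bigl\langle(\hat X_{-i}+\hat T_i/N-v)^2\bigr\rangle
\qquad\text{and}\qquad
\eta\bigl\langle(\hat X_{-i}+w\hat T_i-v_i)^2+\kappa(\hat T_i^2+\hat U_i^2)\bigr\rangle .
\end{align}
For product states, the part of the loss controlled by player $i$ is the loss of Section~\ref{sec:unique} evaluated at the mean positions, plus
\begin{align}
c_P\langle\hat U_i\rangle^2+c_X\Var[\hat X_i]+c_P\Var[\hat P_i].
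\end{align}
Here $(c_X,c_P)=(\kappa+\tau^2/N^2,\,\kappa)$ in the first case and $\bigl((1+\eta)\kappa+\eta w^2,\,(1+\eta)\kappa\bigr)$ in the second. The means and the centered state can be chosen independently. The variance terms are minimized only by the nondegenerate ground state of $c_X\hat X^2+c_P\hat P^2$. The equilibria are therefore exactly the profiles in which each player displaces this ground state to position $x_i^*$ and to a momentum common to all players.

\end{document}
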